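\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\NC}{\operatorname{NC}}

\title[Topological extensions of Hindman's theorem via thick sets]{Bardyla's topological extensions of Hindman's theorem via thick sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bardyla's extension of Hindman's theorem to left topological groups equipped with an ideal. A greedy construction, which ignores the coloring, produces a closed discrete set of finite sums. The classical finite unions theorem and a maximal disjoint family then finish the proof. The argument also removes the hypothesis that the ideal be nicely exhaustive, and it yields Bardyla's theorem on locally compact Polish groups without remote points.
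\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\N=\{1,2,\ldots\}$, and $\mathcal F$ is the family of nonempty finite subsets of $\N$. Given elements $x_1,x_2,\ldots$ of a group and $H=\{n_1<\dots<n_k\}\in\mathcal F$, we write $x_H=x_{n_1}\cdots x_{n_k}$, and we let $x_\emptyset$ be the identity element $1$. By a \emph{sequence} $A=\{a_n:n\in\N\}$ we mean an injective one, and we put $\FS(A)=\{a_H:H\in\mathcal F\}$. The only fact from Ramsey theory that we need is the theorem of Hindman~\cite{H} in its finite unions form; see also~\cite{Bau} and \cite[Corollary~5.17]{HS}.

\begin{theorem}[Hindman]\label{FU}
For every finite coloring of $\mathcal F$ there are $H_1,H_2,\ldots\in\mathcal F$ with $\max H_i<\min H_{i+1}$ for all $i$, such that all nonempty finite unions of these sets have the same color.
\end{theorem}

Bardyla~\cite{Bar} recently proved a topological extension of this theorem, in which the monochromatic sets avoid a neighborhood of a prescribed small set and have a large union. We recall the notions from~\cite{Bar} needed to state it.

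A group $G$ with a topology is \emph{left topological} if all the maps $x\mapsto gx$ are continuous, and hence homeomorphisms. An \emph{ideal} on $G$ is a nonempty family $J$ of proper subsets of $G$ which is closed under subsets and finite unions. We write $J^+$ for the family of subsets of $G$ not in $J$.

\begin{definition}
An ideal $J$ on a left topological group $G$ is
\begin{itemize}
\item \emph{left-invariant} if $gB\in J$ whenever $g\in G$ and $B\in J$;
\item \emph{exhaustive} if $G$ is covered by open sets $O_1\subseteq O_2\subseteq\cdots$ belonging to $J$ (in which case $J$ contains all finite sets);
\item \emph{near-maximal} if some ultrafilter $u$ on $G$ satisfies $G\setminus\overline U\in J$ for all $U\in u$.
\end{itemize}
A set $S\subseteq G$ is \emph{$J$-compact in $G$} if, whenever an open set $\phi(B)\supseteq B$ is assigned to each $B\in J$, finitely many of the sets $\phi(B)$ cover $S$.
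\end{definition}

\begin{definition}
The cardinal $\chi(J)$ is the least $\kappa$ for which the following statement fails, and is $|G|^+$ if it never fails:
\begin{itemize}
\item[$(\dagger_\kappa)$] each $C\in J$ lies in some $D\in J$ such that, for any open sets $U_\alpha\supseteq D$, $\alpha\in\kappa$, there is an open set $Q\supseteq D$ with $Q\setminus U_\alpha\in J$ for all $\alpha\in\kappa$.
\end{itemize}
\end{definition}

Our aim is a simple proof of Bardyla's main theorem \cite[Theorem~1.7]{Bar}, in the following slightly stronger form.

\begin{restatable}{theorem}{maintheorem}\label{main}
Suppose that $G$ is a $T_1$ left topological group, $J$ is a left-invariant exhaustive ideal on $G$, and $S\subseteq G$ is a subsemigroup which is not $J$-compact in $G$ and satisfies $|S|<\chi(J)$. Then each $C\in J$ lies in an open set $P$ such that every finite coloring of $S\setminus P$ admits a family $\mathcal A$ of sequences for which
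\begin{enumerate}[\rm(i)]
\item $\FS(A)$, and hence also $A$, is closed and discrete in $G$ for each $A\in\mathcal A$;
\item $\bigcup_{A\in\mathcal A}\FS(A)$ is contained in one color class;
\item the sets $\FS(A)$, $A\in\mathcal A$, are pairwise disjoint;
\item $\bigcup_{A\in\mathcal A}\FS(A)\in J^+$.
\end{enumerate}
If $J$ is not near-maximal, then $P$ can be taken in $J^+$.
\end{restatable}

In~\cite{Bar}, the assertion about $\FS(A)$ in (i) requires $J$ to be \emph{nicely exhaustive with respect to $S$}, meaning that the sets $O_n$ can be chosen so that each $S\setminus O_n$ is a nonempty left ideal of $S$. We do not need this assumption.

The proof in~\cite{Bar} introduces $J$-remote ultrafilters, shows that they form a left ideal of the semigroup $\beta S$, and takes an idempotent in this ideal. The idempotent selects a color, and a topological version of the Galvin--Glazer construction is then repeated transfinitely inside that color. Two observations let us avoid this machinery. First, being closed and discrete and avoiding a given set both pass to subsets. They can therefore be arranged before looking at the coloring, after which Theorem~\ref{FU} applies as it stands. Second, the color can be chosen last: it is enough to find disjoint monochromatic sets of \emph{any} colors whose union is not in $J$.

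The same method gives the second principal result of that paper \cite[Theorem~1.9]{Bar}, again with no assumption of nice exhaustiveness. Its original proof relies on the existence of remote points in Stone--\v Cech compactifications. Let $\NC(G)$ be the family of subsets of $G$ which can be covered by a compact set together with a nowhere dense set.

\begin{restatable}{theorem}{polishtheorem}\label{polish}
Suppose that $G$ is a locally compact Polish left topological group, and that a subsemigroup $S\subseteq G$ is dense in an open set $V$ with non-compact closure. Then each $C\in\NC(G)$ lies in an open set $P\in\NC(G)^+$ such that every finite coloring of $S\setminus P$ admits a family $\mathcal A$ of sequences which satisfies {\rm(i)--(iii)} of Theorem~\ref{main}, and for which $\bigcup_{A\in\mathcal A}\FS(A)$ is dense in an open set with non-compact closure.
\end{restatable}

Section~\ref{sec2} contains the whole proof of Theorem~\ref{main}, and Section~\ref{sec3} treats Theorem~\ref{polish}. No result of~\cite{Bar} is used.

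\section{$J$-thick sets and the proof of Theorem~\ref{main}}\label{sec2}

In this section, $J$ is a left-invariant exhaustive ideal on a $T_1$ left topological group $G$, $S$ is a subsemigroup of $G$, and $S^1=S\cup\{1\}$.

\begin{definition}
A set $T\subseteq S$ is
\begin{itemize}
\item \emph{$J$-thick in $S$} if for each finite $F\subseteq S^1$ and each $B\in J$ there is $x\in S$ with $Fx\subseteq T\setminus B$;
\item \emph{$J$-rich} if every finite coloring of $T$ admits a family $\mathcal A$ of sequences which satisfies (i)--(iv) of Theorem~\ref{main}.
\end{itemize}
\end{definition}

The first notion is a variant of ordinary thickness~\cite{BHM}; for thickness relative to a filter see~\cite{PS}. We begin by finding the open set. The idea of applying $(\dagger_\kappa)$ to one neighborhood for each translation is taken from \cite[Proposition~2.4]{Bar}.

\begin{lemma}\label{open}
If $S$ is not $J$-compact in $G$ and $|S|<\chi(J)$, then each $C\in J$ lies in an open set $Q$ such that $S\setminus Q$ is $J$-thick in $S$.
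\end{lemma}

\begin{proof}
Fix open sets $\phi(B)\supseteq B$, $B\in J$, no finitely many of which cover $S$. In particular $S\notin J$, so $S$ is infinite and $|S^1|=|S|<\chi(J)$. Let $D\supseteq C$ be the member of $J$ provided by $(\dagger_{|S|})$. The sets $U_s=s\phi(s^{-1}D)$, $s\in S^1$, are open and contain $D$. Hence there is an open set $Q\supseteq D$ with $Q\setminus U_s\in J$ for all $s\in S^1$.

Let $B\in J$. For each $s\in S^1$ the set $B_s=(Q\setminus U_s)\cup B$ belongs to $J$, and
\[
s^{-1}(Q\cup B)\subseteq s^{-1}U_s\cup s^{-1}B_s\subseteq\phi(s^{-1}D)\cup\phi(s^{-1}B_s).
\]
So, for each finite $F\subseteq S^1$, some $x\in S$ lies outside $\bigcup_{s\in F}s^{-1}(Q\cup B)$. This means that $Fx\subseteq(S\setminus Q)\setminus B$.
\end{proof}

The next proof adapts the standard fact that a thick set contains all finite products of a sequence (see \cite[Theorem~2.4]{BHM} and \cite[Section~2]{Sip}). Injectivity is secured as in \cite[Lemma~2.1]{GT}, and the maximal family takes the place of the transfinite recursion in~\cite{Bar}.

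\begin{proposition}\label{rich}
Every set $T$ which is $J$-thick in $S$ is $J$-rich.
\end{proposition}

\begin{proof}
Fix a finite coloring of $T$. Call a sequence $A$ \emph{good} if $\FS(A)$ is a monochromatic subset of $T$ which is closed and discrete in $G$. By Zorn's lemma, there is a maximal family $\mathcal M$ of good sequences for which the sets $\FS(A)$, $A\in\mathcal M$, are pairwise disjoint. Let $B$ be the union of these sets. If $B\notin J$, then, as there are finitely many colors, the members of $\mathcal M$ of some one color form a family satisfying (i)--(iv).

Suppose instead that $B\in J$. Let $O_1\subseteq O_2\subseteq\cdots$ be open members of $J$ covering $G$. Choose $x_1,x_2,\ldots\in S$ recursively so that
\begin{equation}\label{greedy}
F_nx_n\subseteq T\setminus(B\cup O_n\cup F_n),\qquad\text{where }F_n=\{x_H:H\subseteq\{1,\ldots,n-1\}\}.
\end{equation}
This is possible because $T$ is $J$-thick, $F_n$ is a finite subset of $S^1$, and $B\cup O_n\cup F_n\in J$.

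Put $X=\{x_H:H\in\mathcal F\}$. Since $x_H\in F_nx_n$ for $n=\max H$, condition~\eqref{greedy} gives $X\subseteq T\setminus B$. As the sets $O_n$ increase, it also gives $X\cap O_n\subseteq F_n$ for all $n$. Thus every point of the $T_1$ space $G$ has a neighborhood meeting $X$ in a finite set, so every subset of $X$ is closed and discrete in $G$.

Give each $H\in\mathcal F$ the color of $x_H$, take $H_1,H_2,\ldots$ from Theorem~\ref{FU}, and put $a_i=x_{H_i}$. These elements are distinct: if $i<j$ and $n=\max H_j$, then $a_i\in F_n$, whereas $a_j\notin F_n$ by~\eqref{greedy}. For $i_1<\dots<i_k$ we have $a_{i_1}\cdots a_{i_k}=x_{H_{i_1}\cup\dots\cup H_{i_k}}$. Hence, for $A=\{a_i:i\in\N\}$, the set $\FS(A)$ is a monochromatic subset of $X$. So $A$ is good and $\FS(A)\cap B=\emptyset$, contrary to the maximality of $\mathcal M$.
\end{proof}

The last assertion of Theorem~\ref{main} needs one more observation.

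\begin{lemma}\label{cover}
If a $J$-rich set $T$ is covered by sets $T_1,\ldots,T_k\subseteq S$, then some $T_j$ is $J$-rich.
\end{lemma}

\begin{proof}
Otherwise each $T_j$ has a finite coloring $c_j$ for which no family satisfies (i)--(iv). Color $x\in T$ by the pair $(j,c_j(x))$, where $j$ is least with $x\in T_j$. A family satisfying (i)--(iv) for this coloring also satisfies them for some $c_j$, a contradiction.
\end{proof}

We can now assemble the proof of the main theorem.

\maintheorem*

\begin{proof}
Let $Q\supseteq C$ be given by Lemma~\ref{open}. By Proposition~\ref{rich}, $S\setminus Q$ is $J$-rich, so $P=Q$ proves the first assertion.

Assume that $J$ is not near-maximal. Then there are open sets $W_1,\ldots,W_k\in J^+$ with empty intersection. Indeed, otherwise some ultrafilter $u$ would contain all open members of $J^+$. For each $U\in u$ the open set $G\setminus\overline U$, not being in $u$, would then be in $J$, making $J$ near-maximal. Now the sets $S\setminus(Q\cup W_j)$ cover $S\setminus Q$, so one of them is $J$-rich by Lemma~\ref{cover}. The corresponding set $P=Q\cup W_j$ is open, contains $C$, and belongs to $J^+$.
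\end{proof}

\begin{remark}
Any proof of Theorem~\ref{main} has to use or reprove Hindman's theorem, which follows from the case $G=\mathbb Z$, $S=\N$, with $J$ the ideal of finite sets. Theorem~\ref{FU} has a short combinatorial proof~\cite{Bau}. For a reader who prefers to start from idempotent ultrafilters, as~\cite{Bar} does, we recall the proof of Galvin and Glazer (see \cite[Chapter~5]{HS}).

The ultrafilters on the semigroup $(\mathcal F,\cup)$ which contain $\{H:\min H>n\}$ for all $n$ form a nonempty compact Hausdorff right topological semigroup. Every such semigroup has an idempotent $u$ \cite[Theorem~2.5]{HS}. Thus $E\in u$ implies $\{H:\{K:H\cup K\in E\}\in u\}\in u$. Let $E_1\in u$ be a color class. Given $E_i\in u$, choose $H_i\in E_i$, with $\min H_i>\max H_{i-1}$ if $i>1$, such that $E_{i+1}=\{K\in E_i:H_i\cup K\in E_i\}\in u$. Induction on $k$ gives $H_{i_1}\cup\dots\cup H_{i_k}\in E_{i_1}\subseteq E_1$ whenever $i_1<\dots<i_k$.
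\end{remark}

\section{Nowhere dense sets and the proof of Theorem~\ref{polish}}\label{sec3}

The notion of $J$-compactness and the cardinal $\chi(J)$ entered only through Lemma~\ref{open}. For the ideal $\NC(G)$, a suitable thick set can be constructed directly.

\polishtheorem*

\begin{proof}
Put $J=\NC(G)$. If an open set $W$ is covered by a compact set $K$ and a nowhere dense set, then $W\setminus K$ is open and nowhere dense, so $W\subseteq K$. Hence no open set with non-compact closure is in $J$; in particular, $V,G\notin J$. Thus $J$ is a left-invariant ideal, and it contains the closures of its members. It is exhaustive, because $G$ is covered by open sets $O_1\subseteq O_2\subseteq\cdots$ with compact closures.

Let $R$ be the subsemigroup generated by a countable dense subset of $S$. Then $R$ is countable and dense in $V$. Write $R^1$ as the union of finite sets $F_1\subseteq F_2\subseteq\cdots$ with $1\in F_1$. For each $n$ the closed set $F_n^{-1}(\overline C\cup\overline{O_n})$ belongs to $J$, so it does not cover $V$. By regularity, there is a nonempty open set $V_n\subseteq V$ with
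\[
F_n\overline{V_n}\cap(C\cup O_n)=\emptyset.
\]
Each $O_m$ meets only finitely many of the closed sets $F_n\overline{V_n}$. Therefore $Q=G\setminus\bigcup_{n}F_n\overline{V_n}$ is an open set containing $C$.

We claim that $R\setminus Q$ is $J$-thick in $R$. Given a finite $F\subseteq R^1$ and $B\in J$, cover $F^{-1}B$ by a compact set $K$ and a closed nowhere dense set $N$. Take $n$ with $F\subseteq F_n$ and $K\subseteq O_n$. The nonempty open set $V_n\setminus N\subseteq V$ contains a point $x\in R$, and $x\notin K$ because $V_n\cap O_n=\emptyset$. Hence $Fx\subseteq(R\setminus Q)\setminus B$, as claimed. By Proposition~\ref{rich}, $R\setminus Q$ is $J$-rich.

The non-compact metrizable space $G$ contains two disjoint infinite closed discrete sets. They have disjoint open neighborhoods $W_1,W_2$, which have non-compact closures and so belong to $J^+$. By Lemma~\ref{cover}, $S\setminus P$ is $J$-rich for $P=Q\cup W_1$ or for $P=Q\cup W_2$.

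It remains to see that each $Y\in J^+$ is dense in an open set with non-compact closure. The set $Y$ is dense in the interior $W$ of $\overline Y$, and it is covered by $\overline W$ and the nowhere dense set $\overline Y\setminus W$. Since $Y\notin J$, the set $\overline W$ is not compact.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bar} S.~Bardyla, \emph{Extensions of Hindman's theorem via finite colorings of topological groups}, preprint (2026), arXiv:2608.31088.

\bibitem{Bau} J.~E.~Baumgartner, \emph{A short proof of Hindman's theorem}, J. Combin. Theory Ser. A \textbf{17} (1974), 384--386.

\bibitem{BHM} V.~Bergelson, N.~Hindman, R.~McCutcheon, \emph{Notions of size and combinatorial properties of quotient sets in semigroups}, Topology Proc. \textbf{23} (1998), 23--60.

\bibitem{GT} Y.~Gadot, B.~Tsaban, \emph{Partition regularity of proper infinite parallelepiped sets}, arXiv:2212.06887.

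\bibitem{H} N.~Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{HS} N.~Hindman, D.~Strauss, \emph{Algebra in the Stone--\v Cech Compactification: Theory and Applications}, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{PS} I.~Protasov, S.~Slobodianiuk, \emph{Relative size of subsets of a semigroup}, arXiv:1506.00112.

\bibitem{Sip} O.~V.~Sipacheva, \emph{Large sets in Boolean and non-Boolean groups and topology}, arXiv:1709.02027.

\end{thebibliography}

\end{document}
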